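\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Capitulation for rational points]{Capitulation for rational points and Skolem's problem by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G35; Secondary 11R37, 11R32, 11R33}
\keywords{Capitulation, Skolem Problems, Integral Points, Solvable Extensions}

\begin{document}

\begin{abstract}
We prove a capitulation result for rational points of smooth varieties over number
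fields that are not totally real: every rational point can be approximated by an
$S$-integral point whose degree over a suitable abelian extension is bounded in terms
of the geometry alone. A refinement shows that a primitive polynomial in one variable
that is solvable by radicals takes a unit value at an algebraic integer expressible by
radicals, and that every primitive form of degree at most five represents $1$ in such
integers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a number field and let $f \in \OO_{F}[X_{1},\ldots,X_{r}]$ be
\emph{primitive}, meaning that its coefficients generate the unit ideal. A classical
theorem of Skolem \cite{skolem} says that $f(x)$ is a unit for some tuple $x$ of
algebraic integers. Through the work of Cantor and Roquette \cite{cr}, Rumely
\cite{rumely} and Moret-Bailly \cite{mb}, this has become a local-global principle for
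integral points on arbitrary varieties. A basic problem is to describe the field $L$
over which such a point can be found. Its degree must in general grow with the
arithmetic size of the data, and the usual constructions place no restriction on its
Galois group.

Now consider the simplest case, in which one seeks a unit congruent modulo an integer
$m$ to a given $u \in \OO_{F}$ prime to $m$. Greither and Johnston used this
``capitulation for units'' to make locally free class groups capitulate, and they asked
whether $L/F$ can be taken to be abelian, as it is in the principal ideal theorem (see
\cite[Remark 3.2]{gj}). We study this question for all smooth varieties. The main
theorem says that a rational point capitulates to an integral point in an extension
that is abelian up to a step of uniformly bounded degree.

We need some terminology. Unless stated otherwise, $k$ is a number field that is
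\emph{not totally real}, for example $\QQ(i)$. Let $E \supseteq k$ be a number field and
$S$ a finite set of prime numbers. Write $S_{E}$ for the set of primes of $E$ above $S$,
and $\OO_{E,S}$ for the ring of $S_{E}$-integers. A finite extension $L/E$ is
\emph{$S$-split} if every prime in $S_{E}$ splits completely in $L$. It is
\emph{$S$-admissible} if $L=EM$ for some $S$-split abelian extension $M/k$. An
$S$-admissible extension is abelian and $S$-split, and both notions are transitive in
towers. A \emph{$t$-tower} is an extension obtained by finitely many successive steps of
degree at most $t$. Finally, let $X$ be a variety over $E$ and let $U=(U_{v})_{v \in S_{E}}$
be a family of subsets $U_{v} \subseteq X(E_{v})$. If $L/E$ is $S$-split, a point
$Q \in X(L)$ \emph{lies in $U$} if every $E$-embedding $L \rightarrow E_{v}$ takes $Q$ into
$U_{v}$, for every $v \in S_{E}$.

\begin{theorem}\label{maintheorem}
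For all positive integers $r,\delta,e$ there is an integer $d=d(r,\delta,e)$ with the
following property. Let $k$, $E$ and $S$ be as above. Let $\overline{X} \subseteq \PP^{N}$ be a
smooth projective $\OO_{E,S}$-scheme of pure relative dimension $r$ and degree $\delta$. Let
$Z \subseteq \overline{X}$ be a closed subset that contains no irreducible component of any
fibre and whose generic fibre is cut out in $\overline{X}_{E}$ by forms of degree $e$. Put
$X = \overline{X} \smallsetminus Z$. Let $P \in X(E)$, and for $v \in S_{E}$ let $U_{v}$ be a
neighbourhood of $P$ in $X(E_{v})$.

Then there exist an $S$-admissible extension $E'/E$, an $S$-split extension $L/E'$ with
\[
[L:E'] \leq d,
\]
and a point $Q \in X(\OO_{L,S})$ that lies in $U$.
\end{theorem}

In several cases the last step can be broken into small pieces, however large $Z$ is.

\begin{theorem}\label{towers}
In Theorem \ref{maintheorem}, the condition $[L:E'] \leq d$ can be replaced by any one of
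the following.
\begin{enumerate}
\item $[L:E'] \leq \max(1,e-1)$, provided that $\overline{X}=\PP^{r}$ and $Z$ is the zero
locus of a form $h$ of degree $e$.
\item $L/E'$ is a $t$-tower, provided that $t \geq 2$, that $\overline{X}$ and $Z$ are as
in \textup{(i)}, and that the irreducible factors of $h$ over $E$ have degree at most $t$.
\item $L/E'$ is a $t$-tower, provided that $\overline{X}_{E}$ is a geometrically connected
curve of genus $g$, that the closed points of $Z_{E}$ have degree at most $t$, and that
$t \geq \max(2,n(g))$. Here $n(g)$ depends only on $g$, with $n(0)=1$ and $n(1)=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{polynomials}
Let $F \supseteq k$ and let $f \in \OO_{F}[X_{1},\ldots,X_{r}]$ be primitive and non-constant.
Let $m$ be a positive integer and let $a \in \OO_{F}^{r}$ be such that $f(a)$ is prime to $m$.
Then there exist a finite abelian extension $M/k$, an extension $L/FM$ with
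$[L:FM] \leq \deg f$, and $x \in \OO_{L}^{r}$, such that
\[
f(x) \in \OO_{L}^{\times}, \qquad x \equiv a \bmod m,
\]
and all prime divisors of $m$ split completely in $L/F$. If $t \geq 2$ and the irreducible
factors of $f$ have degree at most $t$, then in place of the degree bound one may require
$L/FM$ to be a $t$-tower.
\end{corollary}

\begin{corollary}\label{radicals}
Let $F$ be any number field, let $F^{\mathrm{sol}}$ be its maximal solvable extension, and
let $R$ be the ring of integers of $F^{\mathrm{sol}}$. Let $f \in \OO_{F}[X_{1},\ldots,X_{r}]$ be
primitive and non-constant.
\begin{enumerate}
\item If $f$ is a product over $F^{\mathrm{sol}}$ of factors of degree at most $4$, then
$f(x) \in R^{\times}$ for some $x \in R^{r}$. In particular, this holds if $r=1$ and $f$ is
solvable by radicals over $F$.
\item If $f$ is homogeneous, and either is as in \textup{(i)} or has degree at most $5$, then
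$f(x)=1$ for some $x \in R^{r}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{unirational}
Let $V$ be a smooth, geometrically irreducible and geometrically unirational variety over
$F \supseteq k$. There is an integer $d$, depending only on $V$, with the following property.
If $X$ is a separated $\OO_{F}$-scheme of finite type with generic fibre $V$ and
$X(\OO_{v}) \neq \emptyset$ for every finite prime $v$, then $X(\OO_{L}) \neq \emptyset$ for
some $L$ of degree at most $d$ over $FM$, where $M/k$ is finite abelian.
\end{corollary}

\begin{corollary}\label{bases}
Let $F \supseteq k$ and let $K/F$ be a tame Galois extension of degree $n$ with group $G$.
Then there exist a finite abelian extension $M/k$ and an extension $L/FM$ of degree at most
$n(n+1)/2$ such that $L/F$ is arithmetically disjoint from $K/F$ and, for some $\alpha$,
\[
\OO_{LK} = \OO_{L}[G]\alpha = \OO_{L}[\alpha].
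\]
\end{corollary}

\begin{remark}
Without the information on $L$ beyond its being $S$-split, Theorem \ref{maintheorem} is a
special case of Moret-Bailly's theorem \cite[II, Th\'eor\`eme 1.3]{mb}. Without the information
on $L$, Corollary \ref{unirational} goes back to \cite{cr}, and Corollary \ref{radicals} to
Skolem \cite{skolem} and Dade \cite{dade}. Jarden and Razon \cite{jr} proved Rumely's
principle over the fixed field of almost every finite tuple of automorphisms of
$\overline{\QQ}$, but this gives no information over abelian or solvable extensions. From
\cite{rumely} and \cite{mb} we take the reduction to curves and the idea of finding integral
points as zeros of a section of a line bundle that is trivialised along the boundary.
\end{remark}

\begin{remark}
Capitulation of ideal classes in abelian extensions was studied by Gras \cite{gras}, Kurihara
\cite{kurihara} and Bosca \cite{bosca}. Jaulent \cite{jaulent} extended Bosca's theorem to ray
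classes with squarefree modulus. We need an arbitrary modulus and prescribed splitting, and we
prove this auxiliary result (Proposition \ref{ray}) by their method. Its case $E=k=F$ already
gives an abelian extension in the situation of \cite[Remark 3.2]{gj}, for every $F$.
\end{remark}

\begin{remark}
Every smooth quasi-projective variety over $F \supseteq k$ has a model as in Theorem
\ref{maintheorem} once $S$ is large enough, by resolution of singularities. The same $d$ then
works for every larger $S$, every $E \supseteq F$, and all $P$ and $U$. Thus, once the local
conditions of a Skolem problem have been met by some algebraic point, integrality costs only an
abelian extension and a bounded one. In particular, the non-abelian composition factors of the
Galois group of the normal closure of $L/E$ have order at most $d!$.
\end{remark}

\begin{remark}
The abelian step cannot be omitted, and Theorem \ref{maintheorem} fails for every totally
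real $k$ (see Section \ref{non-cap}). However, for any $F$ and $S$ one may choose an imaginary
quadratic field $k$ in which the primes of $S$ split, and work over $Fk$.
\end{remark}

\begin{remark}
We do not know whether Corollary \ref{radicals}(i) holds for all primitive polynomials. Nor do
we know whether one can take $d=1$ in Theorem \ref{maintheorem}, or replace $P$ by a collection
of local points. Remark \ref{limits} shows that each of the last two improvements would settle
a well-known open problem.
\end{remark}

\begin{proof}[Proof of Corollary \ref{polynomials}]
We may assume that $f(a) \neq 0$, since this is automatic for $m>1$ and $a$ is irrelevant for
$m=1$. Let $S$ be the set of prime divisors of $m$, and let $h$ be $X_{0}$ times the
homogenisation of $f$. Apply Theorem \ref{towers}(i) or (ii) with $E=F$, $P=a$ and
$U_{v}=a+m\OO_{v}^{r}$. We obtain $x \in \OO_{L,S}^{r}$ with $f(x) \in \OO_{L,S}^{\times}$. As $x$ lies
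in $U$, it is integral and congruent to $a$ modulo $m$, so $f(x)$ is also a unit at the primes
above $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radicals}]
We may replace $F$ by a finite solvable extension, and so assume that $F \supseteq k=\QQ(i)$ and
that the factorisation in (i), if given, takes place over $F$. A $4$-tower over an abelian
extension of $F$ is contained in $F^{\mathrm{sol}}$. Hence (i) follows from Corollary
\ref{polynomials} with $m=1$ and $t=4$.

Suppose that $f$ is a form of degree at most $5$, and exclude the trivial case $r=1$. Theorem
\ref{towers}(i), with $h=f$ and $S=\emptyset$, gives $L \subseteq F^{\mathrm{sol}}$ and a point of
$\PP^{r-1}(\OO_{L})$ that does not meet $f=0$. Over the Hilbert class field of $L$ this point has
coprime integral coordinates $x$, and then $f(x)$ is a unit. In both cases of (ii), it remains
to divide $x$ by a $(\deg f)$-th root of the unit $f(x)$.
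\end{proof}

\begin{proof}[Proof of Corollary \ref{unirational}]
Let $r=\dim V$, which we may assume positive. Fix a finite extension $F_{1}/F$, a non-zero
$f \in F_{1}[X_{1},\ldots,X_{r}]$, and a dominant morphism $\pi$ from
$B=\{f \neq 0\} \subseteq \mathbb{A}^{r}$ to $V_{F_{1}}$, of degree $b$ say. These depend only on $V$.

Given $X$, choose $S$ so large that $f$ is primitive over $\OO_{F_{1},S}$ and that $\pi$ extends to a
morphism from $\{f \neq 0\} \subseteq \mathbb{A}^{r}_{\OO_{F_{1},S}}$ to $X$. For $v \in S_{F_{1}}$, the set
$X(\OO_{v})$ is non-empty and open in $V(F_{1,v})$, hence Zariski dense. So one of its points lifts
to $B$ over an extension of $F_{1,v}$ of degree at most $b$. By Krasner's lemma there is an
extension $E/F_{1}$ of degree $b!$ with exactly one prime $v'$ above each such $v$, and with
$E_{v'}$ containing this local extension. The open sets
$U_{v'}=\pi^{-1}(X(\OO_{v'})) \subseteq B(E_{v'})$ are then non-empty, and weak approximation gives
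$P \in B(E)$ in all of them. Apply Theorem \ref{towers}(i) as in the proof of Corollary
\ref{polynomials}. The resulting point $\pi(Q)$ is integral at every prime, and
$[L:FM] \leq b!\,[F_{1}:F] \max(1,\deg f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bases}]
Let $S_{0}$ be the set of prime numbers below the primes ramified in $K/F$. By the Grunwald--Wang
theorem (see \cite[(9.2.8)]{nsw}), there is a cyclic extension $M_{0}/k$ of prime degree greater
than $n^{2}$ in which all primes above $S_{0}$ are inert. Put $F_{0}=FM_{0}$. Then $K \cap F_{0}=F$,
and the residue fields of $F_{0}$ above $S_{0}$ have more than $n^{2}$ elements. Enlarge $S_{0}$ to a
set $S$ by adding primes greater than $n^{2}$, so that each conjugacy class of $\Gal(KF_{0}/F_{0})$
is the Frobenius class of a prime above $S$. Any $S$-split extension $L$ of $F_{0}$ is then linearly
disjoint from $K$ over $F$ and unramified over $F$ above $S_{0}$. It is therefore arithmetically
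disjoint from $K$, and $\OO_{LK}=\OO_{K} \otimes_{\OO_{F}} \OO_{L}$ (see \cite[III.2.13]{ft}).

By Proposition \ref{ray} there is an $S$-admissible extension $F_{1}/F_{0}$ such that $\OO_{KF_{1}}$
has an $\OO_{F_{1}}$-basis $\omega_{1},\ldots,\omega_{n}$. Put $\alpha=\sum_{j} X_{j}\omega_{j}$ and,
with determinants taken in this basis,
\[
f = \det(\sigma\alpha)_{\sigma \in G} \cdot \det(1,\alpha,\ldots,\alpha^{n-1}).
\]
The first factor is primitive by Noether's theorem on tame extensions. The second is primitive
because each geometric fibre of $\OO_{KF_{1}}$ over $\OO_{F_{1}}$ is a product of truncated polynomial
rings over an infinite field, and so is generated by one element. Thus $f$ is primitive of degree
$n(n+1)/2 \leq n^{2}$. Since the residue fields above $S$ have more than $n^{2}$ elements, $f$ takes a
value prime to $m=\prod_{p \in S}p$. Now apply Corollary \ref{polynomials} over $F_{1}$.
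\end{proof}

\section{Capitulation for Ray Classes}

This section provides the abelian part of our extensions. For a number field $E$ and a positive
integer $m$, let $\Cl_{m}(E)$ be the ray class group modulo $m$, with no conditions at infinity.

The plan of the following proof is that of \cite{bosca} and \cite{jaulent}. One represents a class
by a prime that ramifies totally in a large cyclic extension, chosen so that there are few
ambiguous classes.

\begin{proposition}\label{ray}
Let $k$ be any number field, let $E/k$ be a finite extension in which some infinite place splits
completely, and let $m$ be a positive integer. Then there is a finite abelian extension $M/k$, in
which all infinite places and all prime divisors of $m$ split completely, such that the natural map
$\Cl_{m}(E) \rightarrow \Cl_{m}(EM)$ is trivial.
\end{proposition}

If $k$ is not totally real, the hypothesis holds for every $E$, since a complex place splits
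completely in every extension.

\begin{proof}
By taking composita, it suffices to treat one class $c \in \Cl_{m}(E)$ whose order is a power of a
prime $\ell$. Let $K$ be the normal closure of $E/k$. Let $\Sigma$ be a finite set of finite primes
of $k$ that generates the class group and contains the divisors of $m\ell$ and the primes ramified
in $K$. Let $W$ be the group of $\Sigma$-units of $k$, and put
\[
k_{\nu}=k(\mu_{\ell^{\nu}},W^{1/\ell^{\nu}}), \qquad \Omega = \bigcup_{\nu \geq 1} Kk_{\nu}.
\]
Then $\Omega/k$ is Galois and unramified at the finite primes outside $\Sigma$.

Let $\mathfrak{q} \notin \Sigma$ be a prime of $k$. Consider the maximal abelian extension of $k$ that
is tame at $\mathfrak{q}$, unramified elsewhere, and completely split at $\Sigma$ and at infinity. By
class field theory, it is totally ramified at $\mathfrak{q}$ and its group is the quotient of
$(\OO_{k}/\mathfrak{q})^{\times}$ by the image of $W$. If $\mathfrak{q}$ splits completely in $k_{\nu}$, it
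therefore has a cyclic subextension of degree $\ell^{\nu}$, which we denote by $M(\mathfrak{q},\nu)$.

\emph{Step 1.} Let $H$ be the ray class field of $E$ modulo $m$. We reduce to the case in which the
Artin symbol of $c$ is trivial on $H \cap \Omega$.

Choose any $M_{1}=M(\mathfrak{q}_{1},\nu_{1})$ with $\ell^{\nu_{1}}$ divisible by the order of $c$. It is
linearly disjoint from $\Omega$ over $k$, being totally ramified at $\mathfrak{q}_{1}$. Let $H_{1}$ be
the ray class field of $E_{1}=EM_{1}$ modulo $m$. Then $H_{1} \cap \Omega M_{1}=AM_{1}$ for a finite
abelian extension $A/E$ contained in $\Omega$. The extension $A/E$ is unramified above
$\mathfrak{q}_{1}$. At all other places $E_{1}/E$ is unramified, and it is split at infinity and at the
divisors of $m$. Since the conductor of $AM_{1}/E_{1}$ divides $m$, so does that of $A/E$. Thus
$A \subseteq H$.

Let $c_{1} \in \Cl_{m}(E_{1})$ be the image of $c$. Its Artin symbol restricts on $A$ to that of its
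norm $c^{\ell^{\nu_{1}}}=1$, and so is trivial on $AM_{1}$. We now replace $E,K,\Omega,c$ by
$E_{1},KM_{1},\Omega M_{1},c_{1}$, leaving $\Sigma$ and $W$ unchanged. Some infinite place of $k$ still
splits completely in $K$. We shall not again use that $\Sigma$ contains the primes ramified in $K$.

\emph{Step 2.} We choose a prime in the class $c$. Put $\Delta=\Gal(K/k)$ and $n=|\Delta|$. For a
number field $L$, let $\mathcal{E}_{L}$ be its group of units congruent to $1$ modulo $m$. Fix a
compatible system of primitive $\ell$-power roots of unity.

For a finitely generated subgroup $V$ of $K^{\times}$, the Kummer map
\[
\Gal(\overline{\QQ}/K(\mu_{\ell^{\infty}})) \longrightarrow \Hom(V,\ZZ_{\ell})
\]
has open image. (This standard fact holds because $V$ has finite index in its saturation in
$K^{\times}$, and because $H^{1}(\Gal(K(\mu_{\ell^{\infty}})/K),\mu_{\ell^{\nu}})$ is killed by a positive
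integer independent of $\nu$.) Take $V=\mathcal{E}_{K}W$. As
$\mathcal{E}_{K} \cap W=\mathcal{E}_{K}^{\Delta}$, we obtain an open homomorphism
\[
\kappa : \Gal(\overline{\QQ}/\Omega) \longrightarrow
Y := \Hom(\mathcal{E}_{K}/\mathcal{E}_{K}^{\Delta},\ZZ_{\ell}).
\]
Since an infinite place splits completely in $K$, the Dirichlet--Herbrand unit theorem shows that
$Y \otimes \QQ$ contains a copy of the augmentation ideal of $\QQ_{\ell}[\Delta]$. Hence some element
of $Y$ has $\Delta$-translates that span a module of rank at least $n-1$. This condition is the
non-vanishing of one of finitely many minors, so it holds on a dense subset of $Y$.

By Step 1, the elements $\sigma \in \Gal(\overline{\QQ}/\Omega)$ that restrict on $H$ to the Artin
symbol of $c$ form a non-empty open set. As $\kappa$ is open, we can choose such a $\sigma$ for which
$\varphi=\kappa(\sigma)$ satisfies the rank condition. There is then a constant $b$ such that, for
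every $\nu$, the image of
\[
\Phi_{\nu} : \mathcal{E}_{K} \longrightarrow \prod_{\tau \in \Delta} \ZZ/\ell^{\nu}\ZZ, \qquad
u \mapsto (\varphi(\tau u))_{\tau \in \Delta}
\]
has at least $\ell^{\nu(n-1)}/b$ elements. Fix $\nu$ with $\ell^{\nu} \geq b\,|\Cl_{m}(K)|$.

Take a finite Galois extension of $k$ containing $H$ and $Kk_{\nu}(\mathcal{E}_{K}^{1/\ell^{\nu}})$. By
Chebotarev's theorem it has an unramified prime, not above $\Sigma$, whose Frobenius is the
restriction of $\sigma$. Let $\mathfrak{q},\mathfrak{p},\mathfrak{P}$ be the primes below it in $k,E,K$.
Then $\mathfrak{q}$ splits completely in $Kk_{\nu}$, and $\mathfrak{p}$ lies in the class $c$. Moreover,
$u \in \mathcal{E}_{K}$ is an $\ell^{\nu}$-th power modulo $\mathfrak{P}$ if and only if
$\varphi(u) \equiv 0 \bmod \ell^{\nu}$.

\emph{Step 3.} Put $M=M(\mathfrak{q},\nu)$, $L=KM$ and $\Gamma=\Gal(L/K)$. The group $\Gamma$ is cyclic of
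order $\ell^{\nu}$. The $n$ primes of $K$ above $\mathfrak{q}$ are totally ramified in $L$, and no other
place ramifies. The norm to $K$ of a unit of $L$ is an $\ell^{\nu}$-th power modulo each of these $n$
primes. Hence $\Phi_{\nu}$ factors through $\widehat{H}^{0}(\Gamma,\mathcal{E}_{L})$. As all infinite places
split in $L/K$, the Herbrand quotient of $\mathcal{E}_{L}$ is $\ell^{-\nu}$, and so
\begin{equation}\label{hone}
|H^{1}(\Gamma,\mathcal{E}_{L})| = \ell^{\nu}\,|\widehat{H}^{0}(\Gamma,\mathcal{E}_{L})| \geq \ell^{\nu n}/b.
\end{equation}

Let $I_{L}$ be the group of fractional ideals of $L$ prime to $m$. Define $R_{L}$ by the exact sequence
\[
1 \longrightarrow R_{L} \longrightarrow L^{\times} \longrightarrow
\prod_{w \mid m} L_{w}^{\times}/(1+m\OO_{w}) \longrightarrow 1,
\]
and put $P_{L}=R_{L}/\mathcal{E}_{L} \subseteq I_{L}$. Use the same notation for $K$. The divisors of $m$
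split completely in $L/K$, so the $\Gamma$-invariants of the product form the corresponding group for
$K$, onto which $K^{\times}$ surjects. Hilbert's Theorem 90 now gives $H^{1}(\Gamma,R_{L})=0$, whence
$P_{L}^{\Gamma}/P_{K} \cong H^{1}(\Gamma,\mathcal{E}_{L})$. Since $[I_{L}^{\Gamma}:I_{K}]=\ell^{\nu n}$, we deduce
from (\ref{hone}) that
\[
|I_{L}^{\Gamma}/P_{L}^{\Gamma}| = \frac{\ell^{\nu n}\,|\Cl_{m}(K)|}{|H^{1}(\Gamma,\mathcal{E}_{L})|}
\leq b\,|\Cl_{m}(K)| \leq \ell^{\nu}.
\]
So the $\ell$-part of this group is killed by $\ell^{\nu}$. But $\mathfrak{P}\OO_{L}$ is an $\ell^{\nu}$-th
power in $I_{L}^{\Gamma}$, and therefore its class in $\Cl_{m}(L)$ has order prime to $\ell$. The same
holds for the class in $\Cl_{m}(EM)$ of its norm $\mathfrak{p}\OO_{EM}$. This class is the image of $c$,
which has $\ell$-power order, and so it is trivial.
\end{proof}

From now on $k$ is again not totally real, and $E \supseteq k$. We shall use Proposition \ref{ray} in
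the following form.

\begin{corollary}\label{generators}
Let $A$ be a finite flat $\OO_{E,S}$-algebra such that $B=A \otimes E$ is reduced. Let $\mathcal{L}$ be an
invertible $A$-module, and for $v \in S_{E}$ let $W_{v}$ be a non-empty open subset of
$\mathcal{L} \otimes E_{v}$. Then there exist an $S$-admissible extension $E'/E$ and a generator of the
$(A \otimes \OO_{E',S})$-module $\mathcal{L} \otimes \OO_{E',S}$ that lies in $(W_{v})$.
\end{corollary}

\begin{proof}
The algebra $B$ is a product of number fields $B_{j}$. Let $\OO_{B}$ be its maximal order, with
completions $\OO_{B,w}$ at the primes $w$ of $E$. Identify $\mathcal{L} \otimes E$ with $B$. Choose a
finite id\`ele $y$ of $B$ such that $y_{v} \in W_{v}$ for $v \in S_{E}$, and such that $y_{w}$ generates
$\mathcal{L} \otimes \OO_{w}$ for all other $w$. Choose a positive integer $m$, divisible by the primes of
$S$, such that $A[1/m]$ is \'etale over $\OO_{E}[1/m]$ and
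\[
m\OO_{B} \subseteq A, \qquad y_{v}(1+m\OO_{B,v}) \subseteq W_{v} \quad (v \in S_{E}).
\]
Apply Proposition \ref{ray} to each $B_{j}$, let $M$ be the compositum of the resulting fields, and put
$E'=EM$. Each factor of $B'=B \otimes_{E} E'$ is isomorphic over some $B_{j}$ to $B_{j}M$. By the id\`elic
description of ray class groups, there is a unit id\`ele $u \equiv 1 \bmod m$ of $B'$ such that $yu$ is
an element $\beta$ of $(B')^{\times}$.

Let $w'$ be a prime of $E'$ above a prime $w$ of $E$. If $w \nmid m$, then $A \otimes \OO_{w'}$ is \'etale
over $\OO_{w'}$ and so is the maximal order. Hence $u_{w'}$ is one of its units. If $w \mid m$, then
$E'_{w'}=E_{w}$ and $u_{w'} \in 1+m\OO_{B,w}$. For $w \notin S_{E}$ this group consists of units of
$A \otimes \OO_{w}$, and for $w \in S_{E}$ we get $y_{w}u_{w'} \in W_{w}$. So $\beta$ is a generator that lies in
$(W_{v})$.
\end{proof}

We also record a way of avoiding small residue fields.

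\begin{lemma}\label{residue}
Let $T$ be a finite set of primes of $E$ not above $S$, and let $b>0$. There is an $S$-admissible
extension $E'/E$ all of whose residue fields above $T$ have more than $b$ elements.
\end{lemma}

\begin{proof}
By the Grunwald--Wang theorem there is an $S$-split cyclic extension $M/k$ of prime degree greater
than $b$ in which the primes below $T$ are inert. Take $E'=EM$.
\end{proof}

\section{Capitulation on the Projective Line}

In this section, $D$ is a reduced effective divisor of degree $s \geq 1$ on $\PP^{1}_{E}$, and
$\mathcal{D}$ is its schematic closure in $\PP^{1}$ over $\OO_{E,S}$. The formation of $\mathcal{D}$ commutes
with finite extension of $E$. For $v \in S_{E}$ we fix a non-empty open set
$U_{v} \subseteq \PP^{1}(E_{v})$. Whenever we pass to an $S$-split extension, here and in later sections,
we use the same set $U_{v}$ at each prime above $v$.

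\begin{lemma}\label{form}
Let $n \geq \max(1,s-1)$. There exist an $S$-admissible extension $E'/E$ and a binary form $h$ of degree
$n$ over $\OO_{E',S}$ that vanishes nowhere on $\mathcal{D}$ and that has $n$ distinct zeros in $U_{v}$ under
every $E$-embedding $E' \rightarrow E_{v}$, for every $v \in S_{E}$.
\end{lemma}

\begin{proof}
The ideal sheaf of $\mathcal{D}$ is isomorphic to $\OO(-s) \otimes \mathfrak{a}$ for an ideal $\mathfrak{a}$ of
$\OO_{E,S}$. Since $H^{1}(\PP^{1},\OO(n-s))=0$, the restriction map
\[
H^{0}(\PP^{1},\OO(n)) \longrightarrow \mathcal{L} := H^{0}(\mathcal{D},\OO(n))
\]
is surjective. As $\mathcal{L}$ is projective over $\OO_{E,S}$, we may write the source as
$\mathcal{K} \oplus \mathcal{L}$, where $\mathcal{K}$ is the kernel.

For $v \in S_{E}$, the forms over $E_{v}$ with $n$ distinct zeros in $U_{v}$ make up a non-empty open set. It
contains a product $W_{v}' \times W_{v}$ of non-empty open subsets of $\mathcal{K} \otimes E_{v}$ and
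$\mathcal{L} \otimes E_{v}$. By the Chinese remainder theorem, some element of $\mathcal{K}$ belongs to every
$W_{v}'$. Add to it the generator of $\mathcal{L} \otimes \OO_{E',S}$ given by Corollary \ref{generators} with
$A=H^{0}(\mathcal{D},\OO)$.
\end{proof}

The zeros of $h$ are integral points. For part (ii) of the next result we use $h$ in another way. It
defines a map of small degree, with good reduction outside $S$, that collapses a part of $D$ to one
point. We then compose such maps, somewhat as in the proof of Belyi's theorem.

\begin{proposition}\label{line}
There exist an $S$-admissible extension $E'/E$, an $S$-split extension $L/E'$, and a point
$Q \in (\PP^{1} \smallsetminus \mathcal{D})(\OO_{L,S})$ that lies in $U$. Either one of the following can be
arranged.
\begin{enumerate}
\item $[L:E'] \leq \max(1,s-1)$.
\item $L/E'$ is a $t$-tower, provided that $t \geq 2$ and the closed points of $D$ have degree at most $t$.
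\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $n=\max(1,s-1)$ in Lemma \ref{form}, let $Q$ be a zero of $h$, and put $L=E'(Q)$. The closure
of $Q$ is contained in the zero locus of $h$, so it does not meet $\mathcal{D}$. For $v \in S_{E}$, every
$E$-embedding of $L$ into $\overline{E}_{v}$ takes $Q$ into $U_{v}$, and so takes $L$ into $E_{v}$. Hence $L/E$ is
$S$-split and $Q$ lies in $U$.

We prove (ii) by induction on $s$, for all $E$ at once. If $s \leq t+1$, we use (i). Otherwise there is a
divisor $D_{1} \leq D$ of degree $n$ with $2 \leq n \leq t$: take a closed point of degree at least $2$ if
there is one, and two rational points if not. Corollary \ref{generators} with $A=\OO_{E,S}$ makes any given
ideal principal. So after an $S$-admissible extension, the closure $\mathcal{D}_{1}$ is the zero scheme of a
binary form $h_{1}$ of degree $n$. After a further such extension, Lemma \ref{form} applied to $D_{1}$ gives
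a form $h$ of the same degree $n$. Base change does not increase the degrees of closed points, so we may
rename the new field $E$.

The forms $h$ and $h_{1}$ have no common zero in any fibre. Hence $\phi=h/h_{1}$ is a morphism
$\PP^{1} \rightarrow \PP^{1}$ over $\OO_{E,S}$ of degree $n$. It maps $D_{1}$ to $\infty$. Thus the reduced divisor
$D'=\phi(D)$ has degree at most $s-n+1<s$, and its closed points have degree at most $t$. For $v \in S_{E}$,
let $U_{v}'$ be the set of points of $\PP^{1}(E_{v})$ that have $n$ distinct preimages in $U_{v}$. This set
contains $0$, and it is open by the inverse function theorem.

Apply the induction hypothesis to $D'$ and $(U_{v}')$, to obtain $E'$, $L'$ and $Q'$. Let $Q$ be a preimage of
$Q'$ under $\phi$, and put $L=L'(Q)$. Then $[L:L'] \leq n \leq t$. By the choice of the $U_{v}'$, the extension
$L/L'$ is $S$-split and $Q$ lies in $U$. Finally, $\phi$ maps $\mathcal{D}$ into the closure of $D'$. The
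closure of $Q'$ avoids the latter, so that of $Q$ avoids $\mathcal{D}$.
\end{proof}

\section{Capitulation on Curves}

We shall pass from a curve to the projective line by means of a function whose only pole is the given
point $P$. To keep the extension $S$-split, we need such a function with all its zeros rational over
$E_{v}$ and close to $P$. The order of the pole must be independent of $v$.

\begin{lemma}\label{powersums}
For every $g \geq 0$ there is an integer $n=n(g) \geq \max(1,2g)$ such that, for every prime $p$, there are
distinct non-zero $z_{1},\ldots,z_{n} \in \ZZ_{p}$ with
\[
z_{1}^{j}+\cdots+z_{n}^{j}=0 \qquad (0<j<2g).
\]
One can take $n(0)=1$ and $n(1)=2$.
\end{lemma}

\begin{proof}
For $g=0$ use $z_{1}=1$, and for $g=1$ use $\pm 1$. Let $g \geq 2$ and put $q=2g-1$. For $n \geq q+2$, let
$V_{n} \subseteq \PP^{n-1}_{\QQ}$ be defined by the $q$ displayed equations. The coordinates of a geometric point
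of $V_{n}$ take more than $q$ distinct non-zero values, for otherwise the Vandermonde determinant would
force the multiplicities of these values to vanish. So the Jacobian matrix $(jz_{i}^{j-1})$ has rank $q$.
Thus $V_{n}$ is a smooth complete intersection of positive dimension, and is geometrically irreducible.

The open subset on which the coordinates are distinct and non-zero is non-empty, because it contains
$(1:\zeta_{n}:\cdots:\zeta_{n}^{n-1})$. If $V_{n}(\QQ_{p})$ is non-empty then it is Zariski dense, and so meets this
subset. It therefore suffices to find one $n$ with $V_{n}(\QQ_{p}) \neq \emptyset$ for all $p$.

Appending a zero coordinate embeds $V_{n}$ in $V_{n+1}$. By the Lang--Weil estimate and Hensel's lemma,
$V_{q+2}(\QQ_{p}) \neq \emptyset$ for all but finitely many $p$. So it is enough to find some $n$ for each single
$p$. Let $\psi:\QQ_{p}^{q} \rightarrow \QQ_{p}^{q}$ be given by the first $q$ power sums. It is a local
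homeomorphism at $y=(1,2,\ldots,q)$. Hence for large $a$ there is a $y'$ with $\psi(y')=(1-p^{a})\psi(y)$.
Concatenating $y'$ with $p^{a}-1$ copies of $y$ gives a point of $V_{qp^{a}}(\QQ_{p})$.
\end{proof}

\begin{lemma}\label{localfunction}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a $p$-adic field $E_{v}$,
and put $n=n(g)$. Let $P \in C(E_{v})$ and let $U_{v}$ be an open neighbourhood of $P$. Then the functions in
$H^{0}(C,\OO(nP))$ that are non-zero and have $n$ distinct zeros in $U_{v}$ form a non-empty open set.
\end{lemma}

\begin{proof}
The zeros of such a function are simple, so the set is open by the implicit function theorem.

Let $z$ be a local parameter at $P$. It identifies a small neighbourhood of $P$ in $U_{v}$ with a disc in
$E_{v}$. By the Riemann--Roch theorem, for $a=0$ and for $2g \leq a \leq n$ there is a function
$\phi_{a} \in H^{0}(C,\OO(nP))$ with convergent expansion $z^{-a}(1+O(z))$. Let the $z_{i}$ be as in Lemma
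\ref{powersums}, and write
\[
\prod_{i=1}^{n}(Y-z_{i}) = \sum_{a=0}^{n} c_{a}Y^{n-a}.
\]
Newton's identities give $c_{a}=0$ for $0<a<2g$. So for $\lambda \in E_{v}^{\times}$ we can define
$\phi=\sum_{a} c_{a}\lambda^{a}\phi_{a}$. Substituting $z=\lambda Y$, we find
\[
Y^{n}\phi = \sum_{a} c_{a}Y^{n-a}(1+O(\lambda Y)).
\]
For small $\lambda$ this series converges on $|Y| \leq 1$, and as $\lambda \rightarrow 0$ it tends to
$\prod_{i}(Y-z_{i})$ in the Gauss norm. By Hensel's lemma, it then has a zero in $E_{v}$ close to each $z_{i}$.
These zeros are distinct and non-zero, and so give $n$ distinct zeros of $\phi$ in $U_{v}$.
\end{proof}

In the next result, good reduction is required only at the primes where $P$ fails to be integral. This
is what will allow us to treat varieties of higher dimension.

\begin{proposition}\label{curves}
Let $\mathcal{C}$ be a projective flat $\OO_{E,S}$-scheme whose generic fibre $C$ is a smooth geometrically
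connected curve of genus $g$. Let $\mathcal{Z} \subseteq \mathcal{C}$ be a closed subset whose generic fibre is
the support of a reduced divisor $D$ of degree $s \geq 0$. Let $P \in C(E)$ be a point outside $D$, and let
$U_{v}$ be an open neighbourhood of $P$ in $C(E_{v})$ for $v \in S_{E}$. Let $T$ be the finite set of primes of
$\OO_{E,S}$ at which the closure of $P$ meets $\mathcal{Z}$. Suppose that for every $w \in T$ the fibre
$\mathcal{C}_{w}$ is smooth and the fibre $\mathcal{Z}_{w}$ is finite.

Then there exist an $S$-admissible extension $E'/E$, an $S$-split extension $L/E'$, and a point
$Q \in (\mathcal{C} \smallsetminus \mathcal{Z})(\OO_{L,S})$ that lies in $U$. Either one of the following can be
arranged.
\begin{enumerate}
\item $[L:E'] \leq n(g)\max(1,s-1)$.
\item $L/E'$ is a $t$-tower, provided that $t \geq \max(2,n(g))$ and the closed points of $D$ have degree at
most $t$.
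\end{enumerate}
\end{proposition}

\begin{proof}
If $T$ is empty we take $Q=P$, so assume that it is not. Put $n=n(g)$. For a prime $w$ not above $S$, call
a point of $C(\overline{E}_{w})$ \emph{$w$-integral} if its reduction is not in $\mathcal{Z}$. By Lemma
\ref{residue}, we may assume that for $w \in T$ the residue field $\mathbb{F}_{w}$ has more elements than
$\mathcal{Z}_{w}$ has geometric points.

Let $w \in T$. Over $\OO_{w}$, the scheme $\mathcal{C}$ is a smooth curve with geometrically connected fibres of
genus $g$, and $P$ extends to a section. Since $n \geq 2g$, the restriction of $\OO(nP)$ to $\mathcal{C}_{w}$ has no
base points and has vanishing $H^{1}$. A vector space over $\mathbb{F}_{w}$ is not a union of fewer than
$|\mathbb{F}_{w}|$ proper subspaces. So some section of $\OO(nP)$ on $\mathcal{C}_{w}$ vanishes at no point of
$\mathcal{Z}_{w}$, and in particular not at the reduction of $P$. Its lifts to $\OO_{w}$ form a non-empty open
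subset of $H^{0}(C,\OO(nP)) \otimes E_{w}$. Each of them is a function with a pole of exact order $n$ at $P$,
all of whose zeros are $w$-integral.

By weak approximation, there is a $\phi \in H^{0}(C,\OO(nP))$ that belongs to these open sets for $w \in T$, and
to those of Lemma \ref{localfunction} for $v \in S_{E}$. It defines a morphism $\phi:C \rightarrow \PP^{1}_{E}$ of
degree $n$ with $\phi^{-1}(\infty)=\{P\}$.

We now define a non-empty open set $U_{w}' \subseteq \PP^{1}(E_{w})$ for \emph{every} finite prime $w$ of $E$. For
$w \in S_{E}$, let it be the set of points that have $n$ distinct preimages in $U_{w}$. This is open and contains
$0$. For $w \notin S_{E}$, let it be the set of points all of whose geometric preimages are $w$-integral. This
contains $0$ if $w \in T$, and contains $\infty$ if $w \notin T$. To see that it is open, note that all preimages
of points of $\PP^{1}(E_{w})$ are defined over a single finite extension $K$ of $E_{w}$, because $E_{w}$ has only
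finitely many extensions of degree at most $n$. The points of $C(K)$ that are not $w$-integral form a
compact set, whose image under $\phi$ is closed.

Choose a finite set $S' \supseteq S$ so large that, over $\OO_{E,S'}$, the map $\phi$ extends to a morphism
$\mathcal{C} \rightarrow \PP^{1}$ and $\mathcal{Z}$ is the closure of $D$. Let $D'$ be the reduced divisor $\phi(D)$, or
any rational point if $D$ is empty. Apply Proposition \ref{line} to $S'$, $D'$ and $(U_{w}')_{w \in S'_{E}}$, to
obtain $E'$, $L'$ and $Q'$. Let $Q$ be a preimage of $Q'$ under $\phi$, and put $L=L'(Q)$.

By the choice of the $U_{w}'$ above $S$, the extension $L/E$ is $S$-split and $Q$ lies in $U$. By their choice
above $S' \smallsetminus S$, the point $Q$ is integral at those primes. It is integral at the primes not above
$S'$, because there $\phi$ maps $\mathcal{Z}$ into the closure of $D'$. Finally $[L:L'] \leq n$, so (i) and (ii)
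follow from the corresponding parts of Proposition \ref{line}.
\end{proof}

\section{Proof of the Main Theorems}

It remains to find a curve of bounded degree through $P$ to which Proposition \ref{curves} applies. In both
proofs, $T$ is the finite set of primes of $\OO_{E,S}$ at which the closure of $P$ meets $Z$. We may assume that
$T$ is non-empty, since otherwise $Q=P$ will do, and that the $U_{v}$ are open.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $w \in T$ and let $P_{w}$ be the reduction of $P$. Consider the $(r-1)$-tuples of quadratic forms on
$\PP^{N}_{\mathbb{F}_{w}}$ that vanish at $P_{w}$. Call such a tuple \emph{good} if it cuts $\overline{X}_{w}$
transversally in a smooth curve that meets $Z_{w}$ in a finite set. Since $\overline{X}_{w}$ is proper, this
condition defines a Zariski open subset of the affine space of tuples.

This open subset is non-empty. Indeed, the quadrics through $P_{w}$ define an immersion of
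$\PP^{N} \smallsetminus \{P_{w}\}$ into a projective space. By Bertini's theorem (see \cite[I.6]{jouanolou}), a
general tuple over $\overline{\mathbb{F}}_{w}$ is transversal to $\overline{X}_{w}$ away from $P_{w}$. It also meets
$Z_{w}$, which has dimension less than $r$, in a finite set. It is transversal at $P_{w}$ because the
differentials of the quadrics at that point can be chosen freely.

A non-empty open subset of an affine space over $\mathbb{F}_{w}$ has a point over every sufficiently large finite
extension. So by Lemma \ref{residue} we may assume that there is a good tuple over $\mathbb{F}_{w}$ for each
$w \in T$. Every quadratic form over $\mathbb{F}_{w}$ that vanishes at $P_{w}$ lifts to one over $\OO_{w}$ that
vanishes at $P$. By weak approximation, there are $r-1$ quadratic forms over $E$ that vanish at $P$ and that,
at each $w \in T$, are integral and reduce to a good tuple. Over the localisation of $\OO_{E,S}$ at $w \in T$,
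they cut out in $\overline{X}$ a closed subscheme $\mathcal{Y}^{(w)}$. It is smooth of relative dimension one along
its special fibre by the Jacobian criterion, and hence everywhere by properness.

The common generic fibre of the $\mathcal{Y}^{(w)}$ is a smooth curve of degree $\delta'=2^{r-1}\delta$. Let $C$ be its
connected component through $P$. Since $C$ has a rational point, it is geometrically connected. Let
$\mathcal{C}$ be the schematic closure of $C$ in $\overline{X}$, and put $\mathcal{Z}=\mathcal{C} \cap Z$. For $w \in T$, the
localisation of $\mathcal{C}$ at $w$ is a connected component of $\mathcal{Y}^{(w)}$. Thus $\mathcal{C}_{w}$ is smooth and
$\mathcal{Z}_{w}$ is finite.

The curve $C$ has degree at most $\delta'$, so its genus is less than $(\delta')^{2}$. Some form of degree $e$
vanishes on $Z_{E}$ but not at $P$, so $\mathcal{Z}_{E}$ has at most $e\delta'$ geometric points. Proposition
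\ref{curves}(i) now gives the theorem, with
\[
d(r,\delta,e) = e\,\delta' \max_{g < (\delta')^{2}} n(g). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
Part (iii) is Proposition \ref{curves}(ii) with $\mathcal{C}=\overline{X}$.

In (i) and (ii), the reduction of $h$ at each $w \in T$ is non-zero. By Lemma \ref{residue}, we may assume that
it is non-zero at some point of $\PP^{r}(\mathbb{F}_{w})$. By weak approximation, there is a point $P' \in X(E)$
whose reduction lies outside $Z$ at every $w \in T$. In particular $P' \neq P$. Let $\mathcal{C}$ be the closure of
the line through $P$ and $P'$, and put $\mathcal{Z}=\mathcal{C} \cap Z$. Every fibre of $\mathcal{C}$ is a line. For
$w \in T$ this line contains the reduction of $P'$, so $\mathcal{Z}_{w}$ is finite.

The generic fibre of $\mathcal{Z}$ has at most $e$ geometric points. Each of its closed points lies on an
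irreducible factor of $h$, and its degree is at most the degree of that factor. Since $n(0)=1$, both
assertions follow from Proposition \ref{curves}.
\end{proof}

\section{Non-Capitulation}\label{non-cap}

We end by showing that the abelian step and the hypothesis on $k$ are both necessary, even for
$X=\PP^{1} \smallsetminus \{0,\infty\}$.

\begin{proposition}\label{cm}
Let $K$ be a CM field containing $i$, let $\ell$ be an odd prime, and let $L/K$ be a finite extension. If some
unit of $\OO_{L}$ is congruent to $1+\ell i$ modulo $\ell^{2}$, then $\ell$ divides $[L:K]$.
\end{proposition}

\begin{proof}
Put $n=[L:K]$ and let $\eta \in \OO_{K}^{\times}$ be the norm of the given unit. Then
$\eta \equiv 1+n\ell i \bmod \ell^{2}$. The quotient $\zeta=\eta/\overline{\eta}$ is a root of unity, and
$\zeta \equiv 1+2n\ell i \bmod \ell^{2}$. All conjugates of the algebraic integer $(\zeta-1)/\ell$ have absolute
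value less than $1$. Hence $\zeta=1$, and so $\ell \mid n$.
\end{proof}

\begin{corollary}
Theorem \ref{maintheorem} becomes false if one requires $[E':E]$ to be bounded in terms of $r,\delta,e$ and $E$.
It also becomes false if $k$ is replaced by any totally real field.
\end{corollary}

\begin{proof}
Take $X=\PP^{1} \smallsetminus \{0,\infty\}$, $S=\{\ell\}$, $P=1+\ell i$ and $U_{v}=P+\ell^{2}\OO_{v}$, where $\ell$ is a
large prime. Then $Q$ is a unit congruent to $1+\ell i$ modulo $\ell^{2}$. For the first assertion, apply
Proposition \ref{cm} with $K=E=k=\QQ(i)$.

For the second, let $k$ be totally real, put $E=k(i)$, and suppose that $[L:EM] \leq d < \ell$ with $M/k$ abelian.
The maximal $\ell$-subextension $M_{\ell}$ of $M/k$ is Galois of odd degree over $k$, and so is totally real.
Thus $K=M_{\ell}(i)$ is a CM field. But $[L:K]=[L:EM][EM:K]$ is prime to $\ell$, contrary to Proposition \ref{cm}.
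\end{proof}

\begin{remark}\label{limits}
Suppose that Theorem \ref{maintheorem} held with $d=1$. Then every smooth curve with a $k^{\mathrm{ab}}$-point
$P$ would have infinitely many. Otherwise, we could take a smooth projective model and let $Z$ be the
closure of the other $k^{\mathrm{ab}}$-points together with one further point that meets $P$ at a prime not
above $S$. The point $Q$ would then be a new $k^{\mathrm{ab}}$-point. In other words, $k^{\mathrm{ab}}$ would be an
ample field, which to our knowledge is an open problem.

Suppose instead that the theorem held for arbitrary non-empty open sets $U_{v}$, with no rational point $P$.
Let $X$ be a non-zero abelian variety, and choose one $U_{v}$ so that no non-empty sum of at most $d$ of its
points is torsion. The trace of $Q$ from $L$ to $E'$ would then have infinite order. So every non-zero abelian
variety over $E$ would have positive rank over $Ek^{\mathrm{ab}}$. This is a weak form of a question of Frey
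and Jarden \cite{fj}, and to our knowledge it too is open.
\end{remark}

\end{document}
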